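\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
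\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\lc}{\llbracket}
\newcommand{\rc}{\rrbracket}
\newcommand{\chit}{\chi_{\mathrm{top}}}
\newcommand{\rref}[1]{(\ref{#1})}

\begin{document}
\begin{abstract}
We bound from below the dimension of the fixed locus of a diagonalizable \(p\)-group acting on a smooth projective variety, in terms of the integral cobordism class of the variety, over an arbitrary field.
In characteristic \(p\), where the group is infinitesimal, the known bound used only the Chern numbers modulo \(p\).
In that characteristic we also determine the subgroup of the Lazard ring generated by the varieties with fixed locus of dimension at most \(d\), for every \(d\ge0\) and every group other than \(\mu_2\).
The group \(\mu_2\) is a true exception, because of a further restriction on the \(\chi_y\)-genus.
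\end{abstract}

\title[Diagonalizable $p$-groups and integral Chern numbers]{Actions of diagonalizable $p$-groups and integral Chern numbers in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let \(k\) be a field and \(p\) a prime number.
Let \(G=\mu_{p^{n_1}}\times\dots\times\mu_{p^{n_r}}\), where \(r\) and the \(n_i\) are positive, and write \(q\) for the order of \(G\).
We ask how small the fixed locus \(X^G\) of a \(G\)-action on a smooth projective \(k\)-variety \(X\) can be, given the Chern numbers of \(X\).

Haution proved in \cite{modp} that \(\dim X^G\ge\sum_i\lfloor\alpha_i/q\rfloor\) whenever the Chern number of \(X\) indexed by the partition \(\alpha=(\alpha_1,\dots,\alpha_m)\) is prime to \(p\).
This holds over any field, but says nothing when all Chern numbers are divisible by \(p\).
In \cite{diag} he found the optimal integral statement, assuming that the characteristic of \(k\) is not \(p\).
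That proof uses algebraic cobordism as a cohomology theory, and requires inverting the characteristic.
The case of characteristic \(p\) is left open in both papers, and is the subject of this one.\\

The Chern numbers of \(X\) are recorded by its class \(\lc X\rc\) in the Lazard ring \(\Laz\).
For \(d\in\Nn\cup\{-\infty\}\), let \(\Delta^d(G)\subset\Laz\) be the subgroup generated by the classes of the smooth projective \(G\)-varieties \(X\) with \(\dim X^G\le d\).
Let \(F^d_q\Laz\) be the subgroup generated by the products of classes whose dimensions \(i_1,\dots,i_m\) satisfy \(\sum_j\lfloor i_j/q\rfloor\le d\).
Finally let \(I_p(r)=(p,v_1,\dots,v_{r-1})\) be the \(r\)-th Landweber ideal.

\begin{mainthm}
\label{A}
Let \(k\) be any field.
If \(G\) acts on a smooth projective \(k\)-variety \(X\) and \(\dim X^G\le d\), then
\[
\lc X\rc\in F^d_q\Laz+I_p(r).
\]
In particular \(X^G\ne\varnothing\) unless \(\lc X\rc\in I_p(r)\).
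\end{mainthm}

The theorem of \cite{modp} is the reduction of this statement modulo \(\bigcup_jI_p(j)\).

In characteristic \(p\), the converse is a separate problem.
In other characteristics the ideal \(I_p(r)\) is generated by varieties without fixed points, starting with a set of \(p\) points.
For infinitesimal \(G\) this is false, since a variety without fixed points has Euler characteristic zero.
Nevertheless, with one exception, allowing isolated fixed points is enough.

\begin{mainthm}
\label{B}
Assume that \(k\) has characteristic \(p\), and that \(G\ne\mu_2\).
Then for every \(d\ge0\) we have
\[
\Delta^d(G)=F^d_q\Laz+I_p(r).
\]
If \(d\ge1\), every homogeneous element of positive dimension in this group is the class of a (possibly disconnected) smooth projective \(G\)-variety \(X\) with \(\dim X^G\le d\).
\end{mainthm}

The exception involves the \(\chi_y\)-genus.
For \(X\) of pure dimension \(n\), we write it in the homogeneous form \(h(X)=\sum_i(-1)^i\chi(X,\Omega^i_X)a^ib^{n-i}\).
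This is a polynomial in \(u=a+b\) and \(w=ab\).
Its value at \((a,b)=(-1,1)\) is the signature.

\begin{mainthm}
\label{C}
Assume that \(k\) has characteristic \(2\).
Let \(d\ge0\), and let \(x\in\Laz\) be homogeneous of dimension \(n>2d\).
If \(x\in\Delta^d(\mu_2)\), then
\[
x\in F^d_2\Laz+2\Laz\quad\text{and}\quad h(x)\in\big(u^{n-2d},\,2(u^2-4w)\big)\subset\Zz[u,w].
\]
In particular \(\Delta^d(\mu_2)\ne F^d_2\Laz+2\Laz\) for every \(d\ge0\).
When \(k\) is algebraically closed, these two conditions conversely imply that \(x\in\Delta^d(\mu_2)\) if \(n\) is odd, or if \(n=2d+2\), or if the signature of \(x\) is divisible by \(16\).
\end{mainthm}

Two questions are not settled here.
The conditions of Theorem~\ref{C} force the signature to be divisible by \(8\), so for even \(n\ge2d+4\) the theorem determines \(\Delta^d(\mu_2)\) only up to an index which is \(1\) or \(2\).
Also, in characteristic \(p\) we show that the inclusion \(\Delta^{-\infty}(G)\subset I_p(r)\) is strict, but we do not compute \(\Delta^{-\infty}(G)\).\\

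To prove Theorem~\ref{A}, we write down the fixed point side of the localization formula in cobordism.
It depends only on Chern numbers, so it makes sense without a cohomology theory.
It lies in the fraction field of a regular local ring carrying a level structure in the sense of Drinfeld, and we show that it has no pole.
This can be tested in codimension one.
There the formal group law has height one, and the Lefschetz formula in \(K\)-theory, which holds in every characteristic, gives the answer.
For Theorem~\ref{B}, we observe that the nonreduced Fermat hypersurface of degree \(p\) acquires a smooth total space when it is twisted over a variety which is smooth over a power of an ordinary elliptic curve.
We then show that such varieties provide all the generators of \(\Laz\) in dimensions \(\ge q\), at least modulo \(p\).\\

\textbf{Relation to earlier work.}
In characteristic not \(p\), the equality \(\Delta^d(G)=F^d_q\Laz+I_p(r)\) is \cite[Theorems 1 and 2]{diag}; for \(d=-\infty\) it goes back to tom Dieck \cite{tD} in topology.
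Section~\ref{s:dim} follows the strategy of \cite{diag}: one constructs actions on generators of \(\Laz\), and shows by counting that they exhaust the possibilities.
The new inputs are the integrality theorem \rref{th:int}, the valuation argument which exploits it, and the results of \S\ref{s:ell} and \S\ref{s:mu2}.
The use of \(K\)-theory for cyclic groups is classical, see \cite[\S2.2]{ciequ} for the algebraic setting.
Level structures were combined with equivariant localization in \cite{HKR}.
The projective bundles of \S\ref{s:ell} are modelled on manifolds of Stong \cite{Stong-fib}, and the examples of \S\ref{s:mu2} adapt constructions of Moret-Bailly \cite{MB} and Schr\"oer \cite{Schroer}.

\section{Characteristic numbers in the Lazard ring}

All varieties are smooth and projective over \(k\), and need not be connected.
The fixed locus of a diagonalizable group acting on a variety is smooth \cite[Proposition A.8.10]{CGP}.
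We call the Chern roots of a vector bundle simply its roots.
The notation \(G,q,r\) is that of the introduction.

\begin{para}
\label{p:laz}
(See \cite[II]{Adams} and \cite[Theorem 8.2]{Mer}.)
Let \(\exp(x)=x+\sum_{i\ge1}b_ix^{i+1}\).
The Lazard ring \(\Laz\) is the subring of \(\Zz[b_1,b_2,\dots]\) generated by the coefficients of the universal formal group law
\[
x+_Fy=\exp(\exp^{-1}x+\exp^{-1}y),
\]
and \(\Laz\otimes\Qq=\Qq[b_1,b_2,\dots]\).
As a group, \(\Laz\) is generated by the classes \(\lc X\rc=\deg\prod_\tau\tau/\exp(\tau)\) of varieties, where \(\tau\) runs over the roots of the tangent bundle \(T_X\).
We write \(\Laz_n\) for its component of dimension \(n\).

For \(n\ge1\), the formula \(s_n\lc X\rc=\deg\sum_\tau\tau^n\) defines an additive map \(s_n\colon\Laz_n\to\Zz\) which kills decomposable elements.
Its image is generated by
\[
\eta_n=\gcd\Big\{\binom{n+1}{i},\ 1\le i\le n\Big\}.
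\]
The ring \(\Laz\) is polynomial on any family \(\ell_n\in\Laz_n\) such that \(s_n(\ell_n)=\pm\eta_n\).
\end{para}

\begin{para}
\label{p:land}
Let \([p](x)\) be the formal multiplication by \(p\), and \(v_j\in\Laz_{p^j-1}\) its \(x^{p^j}\)-coefficient, so that \(v_0=p\).
The ideal \(I_p(j)=(v_0,\dots,v_{j-1})\) contains the \(x^i\)-coefficient of \([p](x)\) for every \(i<p^j\).
For \(j\ge1\) the elements \(v_j\) may replace the \(\ell_{p^j-1}\) as polynomial generators of \(\Laz\otimes\Zz_{(p)}\).
The ring \(\Laz/I_p(r)\) is the polynomial \(\Fp\)-algebra on the \(\ell_i\) for \(i\notin\{p-1,\dots,p^{r-1}-1\}\).
We denote its fraction field by \(\kappa\).
\end{para}

\begin{para}
For a partition \(\alpha=(\alpha_1,\dots,\alpha_m)\) set \(\ell_\alpha=\prod_i\ell_{\alpha_i}\) and \(\pi_q(\alpha)=\sum_i\lfloor\alpha_i/q\rfloor\).
Since \(\lfloor i/q\rfloor+\lfloor j/q\rfloor\le\lfloor(i+j)/q\rfloor\), the \(\ell_\alpha\) with \(\pi_q(\alpha)\le d\) form a basis of \(F^d_q\Laz\), for any choice of the generators.
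Note also that \(\Delta^d(G)\cdot\Delta^{d'}(G)\subset\Delta^{d+d'}(G)\), and that \(\Delta^{-\infty}(G)\) is an ideal.
\end{para}

\begin{para}
\label{p:HS}
Let \(\Lambda=\Zz[g_0^{\pm1},g_1,g_2,\dots]\) and \(g(x)=\sum_{i\ge0}g_ix^{i+1}\).
Let \(\theta\colon\Laz\to\Lambda\) classify the formal group law such that
\begin{equation}
\label{eq:g}
g(x+y-xy)=g(x)+_Fg(y).
\end{equation}
The Hattori--Stong theorem \cite{Hattori,Stong} states that \(\theta\) is injective and has torsion-free cokernel.
\end{para}

\begin{definition}
Let \(K\) be a field of characteristic zero which is an \(\Laz\)-algebra, so that \(\exp(x)\in K[[x]]\).
Let \(E_1,\dots,E_s\) be vector bundles over a variety \(X\).
A \emph{series in the roots} of these bundles consists, on each connected component of \(X\), of a power series \(P\) over \(K\) with one variable for each root, which is symmetric in the variables belonging to each \(E_i\).
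We set
\[
\int_XP=\deg\Big(P(\exp x)\prod_\tau\frac{\tau}{\exp\tau}\Big)\in K.
\]
Here \(\tau\) runs over the roots of \(T_X\), and \(P(\exp x)\) is obtained by substituting for each variable the image under \(\exp\) of the corresponding root.
For \(Q\in K[[x]]\) we write \(Q(E)=\prod_xQ(x)\), where \(x\) runs over the variables belonging to \(E\).
\end{definition}

\begin{lemma}
\label{l:RR}
\begin{enumerate}[(i)]
\item Assume that \(\Laz\to K\) factors through \(\theta\). Then
\[
\int_XP=\chi\Big(X,\;P(g(y))\prod_\tau\frac{y_\tau}{g(y_\tau)}\Big).
\]
Here the splitting principle is applied in \(K_0(X)\otimes K\), with \(y=1-L^\vee\) for each line bundle \(L\) of a splitting of \(E_i\), and \(y_\tau\) the similar elements for \(T_X\).
\item If the coefficients of \(P\) lie in an \(\Laz\)-subalgebra \(R\subset K\), then \(\int_XP\in R\).
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By uniqueness of the exponential of a formal group law, we have \(\exp(x)=g(1-e^{-x/g_0})\).
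On a component of dimension \(n\), multiplying all roots by \(g_0\) multiplies the degree by \(g_0^n\), and also multiplies \(\prod\tau\) by \(g_0^n\).
Hence
\[
\int_XP=\deg\Big(P(g(1-e^{-x}))\prod_\tau\frac{\tau}{g(1-e^{-\tau})}\Big),
\]
and the formula is the Hirzebruch--Riemann--Roch theorem.

(ii) Only the terms of \(P\) of degree \(\le\dim X\) contribute.
By linearity we may assume that \(P\) is a polynomial with integer coefficients.
Then \(\int_XP\) comes from an element of \(\Laz\otimes\Qq\), which \(\theta\) maps into \(\Lambda\) by (i).
That element lies in \(\Laz\) by \rref{p:HS}.
\end{proof}

\section{Fixed point sums}

In this section \(C\) is a finite diagonalizable group acting on a variety \(X\), and \(N\) is the normal bundle of \(X^C\) in \(X\).
We write \(\Lc_c\) for the one-dimensional representation given by a character \(c\in\widehat C\).
If \(E\) is an equivariant vector bundle, then \(E(c)\) is the summand of weight \(c\) of \(E|_{X^C}\).
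We have \(N(0)=0\).

\begin{para}
\label{p:lef}
Let \(K\) be a field of characteristic zero, and \(\zeta\colon\widehat C\to K^\times\) an injective homomorphism.
It induces ring morphisms \(\Zz[\widehat C]\to K\) and \(K_0(X^C;C)\to K_0(X^C)\otimes K\), again denoted by \(\zeta\).
For \(\xi\in K_0(X;C)\), let \(\chi_C(X,\xi)\in\Zz[\widehat C]\) be the equivariant Euler characteristic.
The Lefschetz formula \cite[Th\'eor\`eme 3.5]{Thomason}, which holds for diagonalizable group schemes over any field, states that
\[
\zeta(\chi_C(X,\xi))=\chi\Big(X^C,\frac{\zeta(\xi|_{X^C})}{\zeta(\lambda_{-1}N^\vee)}\Big).
\]
\end{para}

\begin{definition}
\label{d:phi}
Let \(R\) be an \(\Laz\)-algebra which is a complete noetherian local domain of characteristic zero, with maximal ideal \(\mm\) and fraction field \(K\).
Write \(F(R)\) for the group \((\mm,+_F)\), and let \(t\colon\widehat C\to F(R)\), \(c\mapsto t_c\), be an injective homomorphism.
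Let \(E_1,\dots,E_s\) be equivariant vector bundles over \(X\), let \(Q_1,\dots,Q_s\in R[[x]]\), and set \(P=\prod_iQ_i(E_i)\).
The associated \emph{fixed point sum} is
\[
\varphi_t(X;P)=\int_{X^C}\ \prod_{c\ne0}\ \prod_{x\in N(c)}\frac1{x+_Ft_c}\ \cdot\ \prod_{i,c}\ \prod_{x\in E_i(c)}Q_i(x+_Ft_c)\ \in K,
\]
where ``\(x\in E\)'' means that \(x\) runs over the variables belonging to \(E\).
We write \(\varphi_t(X)=\varphi_t(X;1)\).
\end{definition}

\begin{proposition}
\label{pr:h1}
In the situation of \rref{d:phi}, assume that \(R\) is a discrete valuation ring, that \(p\in\mm\), and that \(v_1\notin\mm\).
Then \(\widehat C\) is cyclic, and
\[
\varphi_t(X;P)\in R,\qquad\varphi_t(X;P)\equiv\int_XP\mod\mm.
\]
\end{proposition}
\begin{proof}
We may replace \(R\) with a complete discrete valuation ring dominating it, and so assume that its residue field is algebraically closed.
Over that field the formal group law has height one, hence is isomorphic to the multiplicative law \cite[Th\'eor\`eme IV]{Lazard}.
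A law of height one has no nontrivial deformations \cite[Theorem 3.1]{LT}, so the isomorphism lifts to \(R\).
Thus there is \(g\in xR[[x]]\) with \(g'(0)\in R^\times\) satisfying \eqref{eq:g}, and \(\Laz\to R\) factors through \(\theta\).
Write \(t_c=g(1-\zeta_c^{-1})\).
Then \(\zeta\colon\widehat C\to1+\mm\subset K^\times\) is an injective homomorphism.
In particular \(\widehat C\) is cyclic.

The series \(S=P(g(y))\prod_\tau y_\tau/g(y_\tau)\) has coefficients in \(R\).
Let \(S_m\) be its homogeneous part of degree \(m\).
It is a symmetric polynomial, so setting \(y=1-L^\vee\) turns it into an element \(\xi_m\in K_0(X;C)\otimes R\), a polynomial in the exterior powers of the \(E_i^\vee\) and \(T_X^\vee\).
By (\ref{l:RR}.i) we have \(\int_XP=\sum_m\chi(X,\xi_m)\), where the terms with \(m>\dim X\) vanish.

Now apply (\ref{l:RR}.i) to \(X^C\).
We have \(g(1-L^\vee)+_Ft_c=g(1-\zeta_c^{-1}L^\vee)\) and \(T_X|_{X^C}=T_{X^C}\oplus N\).
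Therefore
\[
\varphi_t(X;P)=\chi\Big(X^C,\frac{S(y')}{\zeta(\lambda_{-1}N^\vee)}\Big),
\]
where a line bundle \(L\) of weight \(c\) now contributes
\[
y'=1-\zeta_c^{-1}L^\vee=(1-\zeta_c^{-1})+\zeta_c^{-1}(1-L^\vee).
\]
Here \(S(y')\) is expanded in the elements \(1-L^\vee\), and only the terms of degree \(\le\dim X\) matter.
In \(S_m(y')=\zeta(\xi_m|_{X^C})\) those terms have coefficients in \(\mm^{m-\dim X}\) when \(m\ge\dim X\).
So by \rref{p:lef} we obtain a convergent expansion
\[
\varphi_t(X;P)=\sum_m\zeta(\chi_C(X,\xi_m)).
\]
The \(m\)-th term lies in \(R\), and is congruent to \(\chi(X,\xi_m)\) because each \(\zeta_c\) lies in \(1+\mm\).
\end{proof}

\begin{corollary}
\label{c:div}
In the situation of \rref{d:phi}, let \(\pp\) be a prime ideal of \(R\) such that \(R_\pp\) is a discrete valuation ring, \(p\in\pp\) and \(v_1\notin\pp\).
Consider the subgroup \(A=\{c\in\widehat C\mid t_c\in\pp\}\).
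Let \(D\subset C\) be the subgroup with \(\widehat D=\widehat C/A\), and let \(\Sigma\subset\widehat C\) be a set of representatives of the nonzero classes modulo \(A\).
For \(c\in\Sigma\), let \(N_c\) be the summand of the normal bundle of \(X^D\) on which \(D\) acts through \(c\).
Then \(A\) is cyclic, \(\varphi_t(X)\in R_\pp\), and
\[
\varphi_t(X)\equiv\int_{X^D}\ \prod_{c\in\Sigma}\ \prod_{x\in N_c}\frac1{x+_Ft_c}\mod\pp R_\pp.
\]
\end{corollary}
\begin{proof}
Let \(V\) be the completion of \(R_\pp\).
The map \(R\to V\) commutes with the evaluation of power series at elements of \(\pp\), since the terms of degree \(\ge m\) contribute an element of \(\pp^m\).
Thus \(t\) restricts to an injective homomorphism \(t'\colon A\to F(V)\).
For the same reason the identity
\[
(x+_Ft_a)+_Ft_c=x+_Ft_{a+c}\qquad(a\in A,\ c\in\Sigma)
\]
remains valid when the substitution is carried out in \(V[[x]]\).

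The group \(C/D\) has character group \(A\), and acts on \(X^D\) with fixed locus \(X^C\).
For \(c\in\Sigma\), the bundle \(E_c=N_c\otimes\Lc_{-c}\) is \(C/D\)-equivariant, and the series \(Q_c=(x+_Ft_c)^{-1}\) lies in \(V[[x]]\).
Over \(X^C\) we have \(E_c(a)=N(a+c)\) for \(a\in A\), while the normal bundle of \(X^C\) in \(X^D\) is \(\bigoplus_{a\in A}N(a)\).
Hence
\[
\varphi_t(X)=\varphi_{t'}\Big(X^D;\prod_{c\in\Sigma}Q_c(E_c)\Big).
\]
We conclude by \rref{pr:h1}, as \(V\cap K=R_\pp\).
\end{proof}

\section{Level structures}

Write \(\widehat G=\langle c_1\rangle\oplus\dots\oplus\langle c_r\rangle\), where \(c_i\) has order \(p^{n_i}\), and set \(A_j=\langle c_1,\dots,c_j\rangle\).
The next lemma is a variant of \cite[Proposition 4.3]{Drinfeld}, and we use Drinfeld's argument.

\begin{lemma}
\label{l:level}
There exist an \(\Laz\)-algebra \(R\) which is a complete regular local ring of characteristic zero and dimension \(r\), and an injective homomorphism \(t\colon\widehat G\to F(R)\), such that:
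\begin{enumerate}[(i)]
\item the elements \(t_i=t_{c_i}\), for \(i=1,\dots,r\), generate the maximal ideal;
\item the residue field is the \(\Laz\)-algebra \(\kappa=\Frac(\Laz/I_p(r))\);
\item a prime ideal of height one which contains \(t_c\) for some \(c\ne0\) contains \(p\), and does not contain \(v_1\).
\end{enumerate}
\end{lemma}
\begin{proof}
By \rref{p:land}, the localization of \(\Laz\) at \(I_p(r)\) is a regular local ring with parameters \(v_0,\dots,v_{r-1}\).
Indeed it is a localization of a polynomial ring in \(v_1,\dots,v_{r-1}\) over a discrete valuation ring with uniformizer \(p\).
Let \(R_0\) be its completion.
We construct inductively a regular local ring \(R_j\), finite and free over \(R_0\), with residue field \(\kappa\), and an injective homomorphism \(t\colon A_j\to F(R_j)\), such that \(t_1,\dots,t_j,v_j,\dots,v_{r-1}\) generate the maximal ideal.

Assume this done for some \(j<r\).
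The \(p^j\) elements \(t_c\), for \(c\) in the \(p\)-torsion subgroup \(A_j[p]\), are distinct zeros of \([p](x)\) in the domain \(R_j\).
Hence
\[
[p](x)=f(x)\prod_{c\in A_j[p]}(x-t_c),\quad\text{with }f\in R_j[[x]].
\]
Modulo \((t_1,\dots,t_j)\) we have \([p](x)=x^{p^j}f(x)\), and so \(f(0)=v_j\).
Over \(\kappa\) the series \([p](x)\) has order \(p^r\), so \(f\) has order \(p^r-p^j>0\).
Let \(t_{j+1}\) be a new variable, set \(y=[p^{n_{j+1}-1}](t_{j+1})\), and define
\[
R_{j+1}=R_j[[t_{j+1}]]/f(y).
\]
By Weierstrass preparation this is a local ring, finite and free over \(R_j\), with residue field \(\kappa\).
It has dimension \(r\), and its maximal ideal is generated by the \(r\) elements \(t_1,\dots,t_{j+1},v_{j+1},\dots,v_{r-1}\).
So it is regular.

Since \([p](y)=0\), we may extend \(t\) to \(A_{j+1}\) by \(c_{j+1}\mapsto t_{j+1}\).
The derivative of \([p](x)\) is \(p\) times a unit, so the zeros of \([p](x)\) are simple.
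As \(f(y)=0\), it follows that \(y\ne t_c\) for all \(c\in A_j[p]\).
Thus \(t\) is injective on \(A_{j+1}[p]\), hence on \(A_{j+1}\).

Set \(R=R_r\).
Only (iii) remains to be checked.
Let \(\pp\) be a prime of height one containing \(t_c\), with \(c\ne0\).
Replacing \(c\) by a multiple, we may assume that it has order \(p\).
Then \(t_c\) is a zero of \([p](x)/x\), so \(p\in t_cR\subset\pp\).
The element \(v_1\) is a nonzerodivisor in \(R_0/p\), hence in \(R/p\).
So it does not lie in \(\pp\), which is minimal over \(p\).
\end{proof}

From now on we fix \(R\) and \(t\) as in \rref{l:level}, and set \(K=\Frac R\).

\begin{theorem}
\label{th:int}
Let \(G\) act on a variety \(X\).
Then \(\varphi_t(X)\) belongs to \(R\), and its image in \(\kappa\) is the class of \(\lc X\rc\).
\end{theorem}
\begin{proof}
Let \(G_j\subset G\) be the product of the first \(j\) factors, whose character group we identify with \(A_j\).
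Let \(\varphi_j\in K\) be the fixed point sum of the \(G_j\)-action on \(X\) with respect to \(t|_{A_j}\).
Thus \(\varphi_0=\lc X\rc\) and \(\varphi_r=\varphi_t(X)\).

Let \(\pp\subset R\) be a prime of height one.
If it contains no \(t_c\) with \(c\in A_j\smallsetminus\{0\}\), then \(\varphi_j\in R_\pp\) by (\ref{l:RR}.ii).
Otherwise \(\varphi_j\in R_\pp\) by (\ref{l:level}.iii) and \rref{c:div}.
Since \(R\) is normal, we obtain \(\varphi_j\in R\).

Now let \(j\ge1\), and apply \rref{c:div} to \(C=G_j\) and \(\pp=t_jR\).
The subgroup \(A\subset A_j\) is cyclic.
It contains \(c_j\), which is not divisible by \(p\) in \(A_j\), so \(A=\langle c_j\rangle\).
Hence \(D=G_{j-1}\), and we may take \(\Sigma=A_{j-1}\smallsetminus\{0\}\).
We obtain \(\varphi_j-\varphi_{j-1}\in R\cap\pp R_\pp=t_jR\).
Thus all the \(\varphi_j\) have the same image in \(\kappa\).
\end{proof}

\section{Fixed locus dimension}
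\label{s:dim}

\begin{lemma}[{cf.\ \cite{diag}}]
\label{l:milnor}
There are polynomial generators \(\ell_n\) of \(\Laz\) such that \(\ell_n\in\Delta^{\lfloor n/q\rfloor}(G)\) for all \(n\).
Consequently \(F^d_q\Laz\subset\Delta^d(G)\).
\end{lemma}
\begin{proof}
For \(0\le a\le b\) with \(a+b=n+1\), let \(H\subset\Pp^a\times\Pp^b\) be the Milnor hypersurface \(\sum_{i\le a}x_iy_i=0\).
Then \(s_n\lc H\rc\) equals \(n+1\) if \(a=0\), and \(-\binom{n+1}a\) if \(a\ge2\).
So we may take for \(\ell_n\) an integral combination of these classes.

Enumerate \(\widehat G\) as \(\gamma_0,\dots,\gamma_{q-1}\), and extend this sequence periodically.
Give \(x_i\) the weight \(\gamma_i\) and \(y_i\) the weight \(-\gamma_i\).
Then \(H\) is invariant.
The components of \((\Pp^a\times\Pp^b)^G\) are indexed by pairs \((i,j)\) with \(0\le i,j<q\), \(i\le a\), \(j\le b\), and have dimension \(\lfloor(a-i)/q\rfloor+\lfloor(b-j)/q\rfloor\).
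This is at most \(\lfloor n/q\rfloor\) when \((i,j)\ne(0,0)\).
The component \((0,0)\) is not contained in \(H\), so it meets \(H\) in dimension at most \(\lfloor(n+1)/q\rfloor-1\le\lfloor n/q\rfloor\).
\end{proof}

\begin{para}
\label{p:M}
Let \(K_1\subset K\) be the subfield generated by the \(q-1\) elements \(t_c\), for \(c\ne0\).
Define \(u_{c,j}\in K\), for \(c\in\widehat G\) and \(j\ge1\), by
\[
\frac{x}{\exp x}=1+\sum_ju_{0,j}x^j,\qquad\frac{t_c}{(\exp x)+_Ft_c}=1+\sum_ju_{c,j}x^j\quad(c\ne0).
\]
Give \(u_{c,j}\) the weight \(j\), and let \(M_d\subset K\) be the \(K_1\)-span of the monomials of weight \(\le d\) in these elements.
Thus \(M_0=K_1\) and \(M_dM_{d'}\subset M_{d+d'}\).
By definition, a fixed component of dimension \(m\) contributes to \(\varphi_t(X)\) a Laurent monomial in the \(t_c\), multiplied by an integral polynomial of weight \(m\) in the \(u_{c,j}\).
Therefore
\begin{equation}
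\label{eq:M}
\dim X^G\le d\implies\varphi_t(X)\in M_d.
\end{equation}
By \rref{l:milnor} and \rref{th:int}, for each \(n\ge1\) there is an element \(z_n\in R\cap M_{\lfloor n/q\rfloor}\) whose image in \(\kappa\) is \(\ell_n\).
We write \(z_\alpha=\prod_iz_{\alpha_i}\).
\end{para}

\begin{para}
Let \(\nu\) be the valuation of \(K\) obtained by composing the \(t_1\)-adic valuation, the \(t_2\)-adic valuation of \(\Frac(R/t_1)\), and so on.
Its valuation ring dominates \(R\) and has residue field \(\kappa\).
Its value group is free with basis \(\nu(t_1),\dots,\nu(t_r)\).
Let \(\kappa_1\subset\kappa\) be the residue field of the restriction of \(\nu\) to \(K_1\).
\end{para}

\begin{lemma}
\label{l:indep}
The field \(\kappa_1\) contains \(\ell_i\) for \(i<q\).
The elements \(\ell_i\in\kappa\) for \(i\ge q\) are algebraically independent over \(\kappa_1\).
\end{lemma}
\begin{proof}
The first claim holds because \(z_i\in K_1\) for \(i<q\).
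The group \(\nu(K_1^\times)\) has rank \(r\), since \(t_1,\dots,t_r\in K_1\), and \(\nu(\Qq^\times)\) has rank one.
Abhyankar's inequality \cite[VI, \S10, no.~3]{Bourbaki} gives
\[
\trdeg(\kappa_1/\Fp)+(r-1)\le\trdeg(K_1/\Qq)\le q-1.
\]
By \rref{p:land}, the \(\ell_i\) with \(i<q\) and \(i\notin\{p-1,\dots,p^{r-1}-1\}\) are \(q-r\) algebraically independent elements of \(\kappa_1\).
So they form a transcendence basis of \(\kappa_1\), and the second claim follows from \rref{p:land}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If \(X^G=\varnothing\), then \(\varphi_t(X)=0\), and \(\lc X\rc\in I_p(r)\) by \rref{th:int}.
So let \(d\ge0\).
Let \(\mathcal P\) be the finite set of partitions \(\alpha\) with all parts \(\ge q\) and \(\pi_q(\alpha)\le d\).
For any family \(\lambda_\alpha\in K_1\), not all zero, we have
\begin{equation}
\label{eq:gauss}
\nu\Big(\sum_{\alpha\in\mathcal P}\lambda_\alpha z_\alpha\Big)=\min_\alpha\nu(\lambda_\alpha).
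\end{equation}
Indeed we may assume that the minimum is zero, and then the sum has nonzero residue by \rref{l:indep}.
In particular the elements \(z_\alpha\in M_d\), for \(\alpha\in\mathcal P\), are linearly independent over \(K_1\).

For each \(j\ge1\) there are exactly \(q\) integers \(i\) with \(\lfloor i/q\rfloor=j\), and exactly \(q\) symbols \(u_{c,j}\).
So \(M_d\) is spanned by a family of cardinality \(|\mathcal P|\).
Thus the \(z_\alpha\) form a basis of \(M_d\).
By \eqref{eq:M} we may write \(\varphi_t(X)=\sum_{\alpha\in\mathcal P}\lambda_\alpha z_\alpha\) with \(\lambda_\alpha\in K_1\).
By \rref{th:int} and \eqref{eq:gauss} we have \(\nu(\lambda_\alpha)\ge0\) for all \(\alpha\), and taking residues gives
\[
\lc X\rc=\sum_{\alpha\in\mathcal P}\overline{\lambda_\alpha}\,\ell_\alpha\in\kappa,\quad\text{with }\overline{\lambda_\alpha}\in\kappa_1.
\]
On the other hand \(\lc X\rc\) is a polynomial in the \(\ell_i\) for \(i\ge q\), with coefficients in \(\Zz[\ell_1,\dots,\ell_{q-1}]\).
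By \rref{l:indep} the two expansions have the same coefficients in \(\kappa_1\).
So the coefficient of \(\ell_\alpha\) lies in \(I_p(r)\) unless \(\alpha\in\mathcal P\).
Hence \(\lc X\rc\in F^d_q\Laz+I_p(r)\).
\end{proof}

\section{Varieties over an elliptic curve}
\label{s:ell}

In this section \(k\) has characteristic \(p\).
Projective bundles parametrize lines.

\begin{para}
\label{p:E}
There is an elliptic curve \(E\) over \(\Fp\) with exactly \(p\) rational points \cite[Theorem 4.1]{Waterhouse}.
It carries a line bundle \(M=\Oc(D)\) of order \(p\).
Write \(pD=\operatorname{div}f\).
The form \(\mathrm df/f\) is regular.
It is nonzero because \(f\) is not a \(p\)-th power, so it vanishes nowhere.
In other words, in a local trivialization of \(M\), the isomorphism \(M^{\otimes p}\simeq\Oc\) is given by a unit whose differential vanishes nowhere.
We extend scalars to \(k\) and keep the notation \(E,M\).
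\end{para}

\begin{para}
\label{p:beta}
For \(m\ge1\) set \(\beta_m=\int_{\Pp^m}[p](x)\in\Laz_{m-1}\), where the variable \(x\) belongs to \(\Oc(1)\).
This is the class of a hypersurface of degree \(p\) in \(\Pp^m\).
Since \(\int_{\Pp^m}x^i=\lc\Pp^{m-i}\rc\), it follows from \rref{p:land} that \(\beta_{p^j}\equiv v_j\) modulo \(I_p(j)\).
Thus \(\beta_1=p\), and \(I_p(r)=(\beta_1,\beta_p,\dots,\beta_{p^{r-1}})\).
\end{para}

\begin{proposition}
\label{pr:fermat}
Let \(1\le m<p^r\), and let \(Y\) be a variety with a smooth morphism to \(E^m\).
Then \(\beta_m\lc Y\rc\) is the class of a variety with a \(G\)-action without fixed points.
\end{proposition}
\begin{proof}
Let \(M_1,\dots,M_m\) be the pullbacks of \(M\) to \(Y\) along the projections, and set \(M_0=\Oc\).
On \(P=\Pp(M_0\oplus\dots\oplus M_m)\) we have the coordinates \(x_i\in H^0(P,\Oc(1)\otimes M_i)\).
Using \(M_i^{\otimes p}\simeq\Oc\), we view \(\sum_ix_i^p\) as a section of \(\Oc(p)\).
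Let \(W\subset P\) be its zero scheme.

Locally on \(Y\) the equation of \(W\) reads \(x_0^p+f_1x_1^p+\dots+f_mx_m^p=0\).
Here the \(f_i\) are units, and \(\mathrm df_1,\dots,\mathrm df_m\) are linearly independent at every point, by \rref{p:E} and the smoothness of \(Y\to E^m\).
At a point of \(W\) the coordinates \(x_1,\dots,x_m\) do not all vanish, so the differential \(\sum_ix_i^p\,\mathrm df_i\) of the equation is nonzero.
Hence \(W\) is smooth over \(k\).
The classes \(c_1(M_i)\) are torsion, so the Chern numbers of \(W\) are computed as if \(P\) were \(Y\times\Pp^m\).
Thus \(\lc W\rc=\beta_m\lc Y\rc\).

Let \(G\) act trivially on \(Y\), and on \(M_0,\dots,M_m\) through distinct characters killed by \(p\).
This is possible as \(m+1\le p^r\).
Then \(W\) is invariant.
The fixed locus \(P^G\) is the union of the sections \(\Pp(M_i)\), which do not meet \(W\).
\end{proof}

\begin{para}
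\label{p:Y}
Let \(a\ge1\) and \(m=\lfloor a/2\rfloor\).
Let \(U_1,\dots,U_m\) be the pullbacks to \(E^m\) of a line bundle of degree one on \(E\), and set
\[
B_a=\Pp(U_1^\vee\oplus\dots\oplus U_m^\vee\oplus\Oc^{a-2m})\to E^m,\qquad L_a=\Oc(1).
\]
Then \(\dim B_a=a-1\), and \(\deg c_1(L_a)^{a-1}=\deg\prod_i(1-c_1(U_i))^{-1}=1\).

For a tuple \(\ab=(a_1,\dots,a_s)\) of \(s\ge2\) positive integers with sum \(n+1\), set
\[
Y_\ab=\Pp(L_{a_1}\oplus\dots\oplus L_{a_s})\to B_{a_1}\times\dots\times B_{a_s}.
\]
This variety has dimension \(n\), and is smooth over \(E^{m(\ab)}\), where \(m(\ab)=\sum_i\lfloor a_i/2\rfloor\).
For \(m\ge1\), let \(J_m\subset\Laz\) be the ideal generated by the classes \(\lc Y_\ab\rc\) with \(m(\ab)\ge m\).
By \rref{pr:fermat} we have
\begin{equation}
\label{eq:betaJ}
\beta_mJ_m\subset\Delta^{-\infty}(G)\quad\text{for }1\le m<p^r.
\end{equation}
\end{para}

\begin{lemma}
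\label{l:J}
If \(n\ge2m+1\), then \(J_m\) contains an element \(y\in\Laz_n\) with \(s_n(y)=\eta_n\).
If \(n=2m\) and \(m\) is even, then \(J_m\) contains an element \(y\in\Laz_n\) with \(s_n(y)\) odd.
\end{lemma}
\begin{proof}
On \(Y_\ab\) set \(\xi=c_1(\Oc(1))\) and \(x_i=c_1(L_{a_i})\).
The base has dimension \(n+1-s<n\), so \(s_n\lc Y_\ab\rc=\deg\sum_i(\xi+x_i)^n\).
The pushforward of \(\sum_j\xi^j\) to the base is \(\prod_i(1+x_i)^{-1}\).
Hence \(\deg(x_i^l\xi^{n-l})\) equals \((-1)^{n+1-s-l}\) if \(l<a_i\), and zero otherwise.
We obtain
\[
s_n\lc Y_\ab\rc=(-1)^{n+1-s}\sum_i\psi(a_i),
\]
where
\[
\psi(a)=\sum_{l=0}^{a-1}(-1)^l\binom nl=(-1)^{a-1}\binom{n-1}{a-1}.
\]

Assume that \(n\ge2m+1\).
If \(s\le3\), then \(m(\ab)\ge(n-2)/2\), so \(m(\ab)\ge m\).
Comparing the tuples \((l+1,n-l)\) and \((1,l,n-l)\), we see that the group \(s_n(J_m\cap\Laz_n)\) contains
\[
\psi(l+1)-\psi(l)-\psi(1)=(-1)^l\binom nl-1\quad\text{for }1\le l\le n-1.
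\]
The right-hand side vanishes for \(l=0\).
Taking consecutive differences, we find that the group contains \(\binom{n+1}l\) for \(1\le l\le n-1\).
As \(\binom{n+1}n=\binom{n+1}1\), it contains \(\eta_n\).

If \(n=2m\) is divisible by \(4\), take \(\ab=(1,2,n-2)\).
Then \(m(\ab)=m\), and \(\sum_i\psi(a_i)=2-n-\binom{n-1}2\) is odd.
\end{proof}

\begin{para}
The classes \(\lc\Pp^1\rc\) and \(\lc\Pp^2\rc\) are polynomial generators of \(\Laz\) in dimensions one and two.
So the case \(m=1\) of \rref{l:J} yields
\begin{equation}
\label{eq:J1}
\Laz=\Zz\big[\lc\Pp^1\rc,\lc\Pp^2\rc\big]+J_1.
\end{equation}
\end{para}

\begin{proof}[Proof of Theorem~\ref{B}]
By Theorem~\ref{A} and \rref{l:milnor}, the equality will follow from the inclusion \(I_p(r)\subset\Delta^0(G)\).
The ring \(\Delta^0(G)\) contains the ideal \(\Delta^{-\infty}(G)\) and the subring \(L=\Zz[\ell_1,\dots,\ell_{q-1}]\).
As \(q\ge3\), we have \(\Laz=L+J_1\) by \eqref{eq:J1}.
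Hence \(p\Laz\subset\Delta^0(G)\) by \eqref{eq:betaJ}.

Now let \(m=p^j\) with \(1\le j<r\), so that \(pm\le q\).
If \(n\ge q\), then either \(n\ge2m+1\), or \(p=2\) and \(n=2m\) with \(m\) even.
In both cases \rref{l:J} provides \(y\in J_m\cap\Laz_n\) with \(s_n(y)/\eta_n\) prime to \(p\).
These elements, together with \(L\), generate the ring \(\Laz/p\).
Hence \(\Laz=L+J_m+p\Laz\).
Since \(\beta_m\in L\), we deduce from \eqref{eq:betaJ} that
\[
\beta_m\Laz\subset L+\Delta^{-\infty}(G)+p\Laz\subset\Delta^0(G).
\]
By \rref{p:beta} this proves the equality.

Let now \(d,n\ge1\).
Call an element of \(\Laz_n\) \emph{effective} if it is the class of a \(G\)-variety with fixed locus of dimension \(\le d\).
Since \(-x=(p-1)x-px\), it suffices to show that all elements of \(p\Laz_n\) are effective.
We treat the two summands of \eqref{eq:J1} in turn.

Each Chern number of \(Y_\ab\) is the coefficient of \(\prod_ic_1(U_i)\) in a universal polynomial in the \(m(\ab)\) classes \(c_1(U_i)\), which have square zero.
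So replacing one \(U_i\) by its dual gives a variety of class \(-\lc Y_\ab\rc\).
Thus each element of \(J_1\cap\Laz_n\) is the class of a variety smooth over \(E\), and its product with \(p\) is effective by \rref{pr:fermat}.

The varieties \(\Pp^1\) and \(\Pp^2\) carry linear actions with isolated fixed points.
Let \(\Gamma\) be a curve of genus two with trivial action, and \(S\) the blow-up of \(\Pp^2\) at two fixed points.
Comparing Chern numbers gives
\[
-\lc\Pp^1\rc=\lc\Gamma\rc,\qquad-\lc\Pp^2\rc=\lc S\rc+2\lc\Gamma\times\Pp^1\rc.
\]
The varieties on the right have fixed loci of dimension \(\le1\).
So all monomials \(\pm\lc\Pp^1\rc^i\lc\Pp^2\rc^j\) of dimension \(n\) are effective.
\end{proof}

\section{\texorpdfstring{\(\mu_2\)}{mu2}-actions}
\label{s:mu2}

\begin{para}
\label{p:h}
The genus \(h\) of the introduction is a ring morphism \(\Laz\to\Zz[u,w]\), and is multiplicative for projective bundles.
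Its value at \(a=b=1\) is the Euler characteristic \(\chit\).
We have \(h(\Pp^1)=u\), \(h(\Pp^2)=u^2-w\) and \(h(E)=0\).
So by \eqref{eq:J1} it is surjective with kernel \(J_1\) (for other descriptions of this kernel see \cite{Schreieder}).
We set \(\delta=u^2-4w=(a-b)^2\).

Let a finite diagonalizable group \(C\) act on a variety \(X\) of pure dimension \(n\), and let \(\zeta\colon\widehat C\to\mathbb C^\times\) be an injective homomorphism.
Define \(h^\zeta(X)\) by replacing \(\chi\) with \(\zeta\circ\chi_C\) in the definition of \(h(X)\).
By \rref{p:lef},
\begin{equation}
\label{eq:hz}
h^\zeta(X)=\deg\Big(\prod_\tau\frac{\tau(b-ae^{-\tau})}{1-e^{-\tau}}\prod_{c\ne0}\prod_x\frac{b-a\zeta_c^{-1}e^{-x}}{1-\zeta_c^{-1}e^{-x}}\Big),
\end{equation}
where \(\tau\) runs over the roots of \(T_{X^C}\), and \(x\) over those of \(N(c)\).
\end{para}

\begin{para}
\label{p:cartan}
Assume that \(k\) has characteristic \(p\), and let \(\mu_p\) act on \(X\).
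The de Rham complex of \(X\) splits according to the weights \(c\in\Zz/p\).
The Lie derivative along the vector field of the action is homotopic to zero by Cartan's formula, and is invertible on the summand of weight \(c\ne0\).
So that summand is acyclic.
Therefore only the trivial character occurs in \(\sum_i(-1)^i\chi_{\mu_p}(X,\Omega^i_X)\).
\end{para}

\begin{remark}
By \rref{p:cartan}, \eqref{eq:hz} and induction on \(q\), we recover the known formula \(\chit(X)=\chit(X^G)\) in characteristic \(p\) (cf.\ \cite[\S2]{Martin}).
Hence \(p\lc\Pp^n\rc\notin\Delta^{-\infty}(G)\) for all \(n\), and the equality in Theorem~\ref{B} fails for \(d=-\infty\).
The last assertion of Theorem~\ref{B} fails for \(d=0\), because the class \(-\lc\Pp^1\rc\) has negative Euler characteristic.
\end{remark}

\begin{lemma}
\label{l:MB}
Let \(k\) be algebraically closed of characteristic \(2\).
Then \(\delta u\) and \(6\delta w\) are integral combinations of the genera \(h(Y)\) of varieties \(Y\) smooth over \(E\).
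\end{lemma}
\begin{proof}
Let \(E_0\) be the supersingular elliptic curve \(y^2+y=x^3\).
The group \(C=\mu_3\) acts on it by scaling \(x\), with three fixed points.
We normalize the action so that \(\Lie E_0\) has weight \(1\).
Let \(U\) be a line bundle of degree \(m\in\{2,3\}\) on \(E\).
It is generated by two sections, which give an exact sequence
\[
0\to U^{-1}\to\Lie(E_0^2)\otimes\Oc_E\to U\to0.
\]
The Frobenius kernel of \(E_0^2\) is \(\alpha_2^2\), so the subbundle \(U^{-1}\) is the Lie algebra of a finite flat \(C\)-invariant subgroup of height one in \(E_0^2\times E\).
Let \(A\to E\) be the quotient abelian scheme; it is a pullback of the Moret-Bailly pencil \cite{MB}.
The relative Frobenius of \(E_0^2\times E\) factors through \(A\), and differentiating the two resulting isogenies gives an exact sequence
\[
0\to U\to\Lie A\to U^{-2}\to0.
\]
Here \(U\) has weight \(1\), and \(U^{-2}\), the Frobenius twist of \(U^{-1}\), has weight \(2\).

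For \(j\in\{0,1\}\) let \(Z_j=A\times E_0^j\), with the diagonal \(C\)-action.
Its fixed locus consists of \(3^{2+j}\) sections over \(E\), each having \(N(1)=U\oplus\Oc^j\) and \(N(2)=U^{-2}\).
Blow up these sections.
The new fixed components are the \(\Pp(N(c))\) for \(c=1,2\), and the normal bundle of \(\Pp(N(c))\) has the single weight \(c\).
Blow them up too, obtaining \(\widetilde Z_j\).
The fixed locus is now a divisor smooth over \(E\).
Hence \(Y_j=\widetilde Z_j/C\) is smooth over \(E\), and \(\Omega^i_{Y_j}\) is the sheaf of invariant \(i\)-forms on \(\widetilde Z_j\).

Blowing up a fixed component \(Z\) of codimension \(s\) adds to \(H^*(\Omega^i)\) the groups \(H^{*-l}(Z,\Omega^{i-l})\) for \(0<l<s\), with trivial action \cite[IV, \S1]{Gros}.
So it changes \(h\) and \(h^\zeta\) by a multiple of \(h(Z)\).
Our centers are projective bundles over \(E\), for which \(h(Z)=0\).
Also \(h(Z_j)=0\), since the Chern classes of \(Z_j\) come from \(E\).
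Therefore
\[
3h(Y_j)=h^\zeta(Z_j)+h^{\bar\zeta}(Z_j).
\]
For a primitive cube root of unity \(\lambda\) we have \((1-\lambda)^2=-3\lambda\), whence
\[
\frac{b-a\lambda e^{-x}}{1-\lambda e^{-x}}\equiv\rho+\frac{b-a}3x\mod x^2,\quad\text{where }\rho=\frac{b-a\lambda}{1-\lambda}.
\]
Taking \(\lambda=\zeta_1^{-1}\), the formula \eqref{eq:hz} gives \(h^\zeta(Z_j)=3^{1+j}m\,\delta\,(\bar\rho-2\rho)\rho^j\).
As \(\rho+\bar\rho=u\) and \(3\rho\bar\rho=u^2-w\), we obtain
\[
h(Y_0)=-m\,\delta u,\qquad h(Y_1)=3m\,\delta\,(6\rho\bar\rho-2u^2)=-6m\,\delta w.
\]
It remains to subtract the case \(m=3\) from the case \(m=2\).
\end{proof}

\begin{para}
\label{p:enr}
Over an algebraically closed field of characteristic \(2\), there is a supersingular Enriques surface \(S\) with a \(\mu_2\)-action having only isolated fixed points.
See \cite[Corollary 1.2]{Martin} together with \cite[Proposition 7.7]{EHS} and its proof, or \cite[Theorems 1.4, 1.5 and the proof of Proposition 4.1]{Matsumoto}.
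We have \(h(S)=a^2+10ab+b^2=3u^2-2\delta\).
Since \(h\) is bijective in dimension two, we may write \(3\lc\Pp^1\rc^2-\lc S\rc=2y_0\), with \(h(y_0)=\delta\).
The element \(2y_0\) and all its powers lie in \(\Delta^0(\mu_2)\).
\end{para}

\begin{proof}[Proof of Theorem~\ref{C}]
The first condition is Theorem~\ref{A}.
Let \(\mu_2\) act on a variety \(X\) of pure dimension \(n\) with \(\dim X^{\mu_2}\le d\), and take \(\zeta_1=-1\).
Changing the sign of all roots in \eqref{eq:hz} shows that \(h^\zeta(X)\) is symmetric in \(a,b\).
On each fixed component there are at least \(n-d\) normal factors, with numerators \(u+a(e^{-x}-1)\).
Any product of more than \(d\) terms \(e^{-x}-1\) vanishes.
So \(h^\zeta(X)\) is divisible by \(u^{n-2d}\) in \(\Qq[a,b]\), hence in \(\Zz[u,w]\).
Next \(h(X)-h^\zeta(X)=2h^-\), where \(h^-\in\Zz[a,b]\) is the contribution of the nontrivial character.
This homogeneous polynomial is symmetric, and vanishes at \(a=b\) by \rref{p:cartan}.
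So it is divisible by \(\delta\), which proves the second condition.

The class \(2\lc\Pp^2\rc^{d+1}\) lies in \(2\Laz\).
Its Euler characteristic is not divisible by \(4\), so it violates the second condition, and does not lie in \(\Delta^d(\mu_2)\).

For the converse, consider the graded subgroup \(H=\{y\in\Laz\mid2y\in\Delta^d(\mu_2)\}\).
It contains \(\ker h=J_1\) by \eqref{eq:betaJ}, so \(H=h^{-1}(h(H))\).
By \rref{pr:fermat} and \rref{l:MB}, the group \(h(H)\) contains the ideal \((\delta u,6\delta w)\).
By \rref{p:enr} it contains \(2^j\delta^{j+1}\), which is congruent to \((-8)^j\delta w^j\) modulo \(\delta u\).
Hence \(h(H)\) contains \(2\delta w^j\) for all \(j\ge0\).
It also contains \(h(F^d_2\Laz\cap\Laz_n)\), which consists of all multiples of \(u^{n-2d}\) of degree \(n\).
Indeed each monomial \(\ell_\alpha\in F^d_2\Laz\cap\Laz_n\) has at least \(n-2d\) factors of odd dimension, and \(F^d_2\Laz\) contains \(\lc\Pp^1\rc^{n-2i}\lc\Pp^2\rc^i\) for \(i\le d\).

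Let \(x\) satisfy both conditions, and write \(x=x'+2y\) with \(x'\in F^d_2\Laz\cap\Laz_n\).
Then \(2h(y)\in(u^{n-2d},2\delta)\), and so \(h(y)\in(u^{n-2d},\delta)\).
If \(n\) is odd, then \(h(y)\in(u^{n-2d},\delta u)\), and \(y\in H\).
If \(n=2j+2\), then \(h(y)\equiv c\,\delta w^j\) modulo \((u^{n-2d},\delta u)\) for some \(c\in\Zz\), and the signature of \(x\) is \(\pm8c\).
If the signature is divisible by \(16\), then \(c\) is even and \(y\in H\).
Finally, if \(n=2d+2\) we may reduce to that case by adding to \(x\) a multiple of \(2y_0\lc\Pp^2\rc^d\in\Delta^d(\mu_2)\), which has signature \(8\).
\end{proof}

\section{Applications}

The field \(k\) is again arbitrary.
We first extend \cite[Corollaries 4 and 5]{diag}, as far as necessary conditions are concerned, to characteristic \(p\).

\begin{corollary}
\label{c:indec}
Let \(G\) act on a variety \(X\) of pure dimension \(n\ge1\).
\begin{enumerate}[(i)]
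\item If \(n\notin\{p-1,\dots,p^{r-1}-1\}\) and \(s_n\lc X\rc/\eta_n\) is prime to \(p\), then \(\dim X^G\ge\lfloor n/q\rfloor\).
\item If \(X^G\) is finite, then modulo \(I_p(r)\) the class \(\lc X\rc\) is a polynomial in classes of varieties of dimension \(<q\).
\end{enumerate}
\end{corollary}
\begin{proof}
In (i) the monomial \(\ell_n\) occurs in the image of \(\lc X\rc\) in \(\Laz/I_p(r)\).
Both claims thus follow from Theorem~\ref{A}.
\end{proof}

\begin{example}
Let \(X\) be a smooth hypersurface of degree \(p\) and dimension \(n=p^j-1\), with \(j\ge r\).
All its Chern numbers are divisible by \(p\), so the theorem of \cite{modp} gives no information.
But \(\eta_n=p\) and \(s_n\lc X\rc=p(n+2-p^n)\).
So every \(G\)-action on \(X\) has a fixed locus of dimension at least \(\lfloor n/q\rfloor\).
As \(\Laz/I_p(r)\) is a polynomial ring, the bound of Theorem~\ref{A} is additive on products.
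Thus every \(G\)-action on a variety with the same Chern numbers as \(X^m\) has a fixed locus of dimension at least \(m\lfloor n/q\rfloor\).
\end{example}

The remaining diagonalizable groups impose no restriction, whatever the characteristic.

\begin{corollary}
Let \(C\) be a diagonalizable group of finite type over \(k\), which is neither trivial nor finite of prime power order.
Then \(\Delta^d(C)=\Laz\) for all \(d\ge0\).
\end{corollary}
\begin{proof}
If \(\widehat C\) is infinite, we may use pairwise distinct characters \(\gamma_i\) in the proof of \rref{l:milnor}, and all fixed points become isolated.
Otherwise at least two primes divide \(|\widehat C|\), and it suffices to prove that \(l\Laz\subset\Delta^0(C)\) for each such prime \(l\).
Choose a surjection \(C\to\mu_l\).
If \(l\) is invertible in \(k\), then \(\mu_l\) is a variety of class \(l\) without fixed points.
If \(l\) is the characteristic of \(k\), then \(lJ_1\subset\Delta^{-\infty}(\mu_l)\subset\Delta^0(C)\) by \eqref{eq:betaJ}.
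We conclude by \eqref{eq:J1}, since \(C\) acts on \(\Pp^1\) and \(\Pp^2\) with isolated fixed points.
\end{proof}

\end{document}
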